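\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremintro}{Theorem}
\newtheorem{questionintro}{Question}

\title{Brill--Noether special curves on K3 surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polarized K3 surface $(S,H)$ is Brill--Noether special, in the sense of
Mukai, exactly when a smooth curve in $|H|$ is. This was proved by Haburcak
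in genus at most $19$, and then by Shatova in every genus. We give a short
proof valid in every genus. We break a Lazarsfeld--Mukai bundle into simple
factors and add up two inequalities over the factors. No stability, lifting
theorem, or case analysis on the genus or the number of factors is needed.
\end{abstract}

\maketitle

\section*{Introduction}

By the Brill--Noether theorem, a general curve of genus $g$ has no $g^r_d$
for which $\rho(g,r,d)=g-(r+1)(g-d+r)$ is negative. A curve that has one is
called \emph{Brill--Noether special}. By Riemann--Roch, a curve $C$ is
Brill--Noether special precisely when some line bundle $A$ on it satisfies
\[
h^0(C,A)\,h^1(C,A)>g.
\]
Lazarsfeld~\cite{Laz} showed that this cannot happen if $C$ generates the
Picard group of a K3 surface. Mukai~\cite[Definition~3.8]{Muk} later carried
the condition over to the surface. A polarized K3 surface $(S,H)$ of genus
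$g$ is \emph{Brill--Noether special} if some line bundle $L\neq\OO_S,H$
satisfies
\[
h^0(S,L)\,h^0(S,H-L)>g,
\]
and is \emph{Brill--Noether general} otherwise. Restricting such an $L$
shows that all smooth curves in $|H|$ are Brill--Noether special. The
converse problem is recorded in \cite[Remark~10.2]{JK} and is credited to
Mukai.

\begin{questionintro}\label{question}
Does the presence of a smooth irreducible Brill--Noether special curve in
$|H|$ force $(S,H)$ to be Brill--Noether special?
\end{questionintro}

Haburcak~\cite[Theorem~1]{Hab23} showed that it does for $g\le 19$, using
lifting theorems for linear series of rank at most $3$ and for those
computing the Clifford index. Shatova~\cite[Theorem~1.5]{Sha} removed the
bound on the genus and allowed quasi-polarizations. Haburcak then gave
another proof in all genera \cite[Theorem~4.2]{Hab26}, as part of further
work on lifting linear series. The following statement is therefore known,
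and our contribution is its proof.

\begin{theoremintro}\label{thm intro}
Question~\ref{question} has an affirmative answer in every genus $g\ge2$.
The class $H$ need not be ample or primitive.
\end{theoremintro}

The proof starts as those of Lazarsfeld and Shatova do. Lazarsfeld
\cite[Lemma~1.3]{Laz} uses a non-scalar endomorphism of the bundle attached
to $A$ to write $H$ as a sum of two effective classes. Shatova filters the
bundle further, so as to obtain $H=L_1+\dots+L_n$, and applies Mukai's
inequality for simple sheaves to each factor. We use a bare form of this
construction, which gives positive integers $r_i,s_i$ with
\[
h^0(S,L_i)\ge h_i:=r_is_i+1,\qquad
\sum r_i=h^0(C,A),\qquad \sum s_i\ge h^1(C,A).
\]

The simplification is in what comes next. In \cite{Sha}, the fixed
components of the $L_i$ are redistributed using numerical connectedness, and
a series of lemmas shows that $n\le4$ on a Brill--Noether general surface and
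lists the possible squares $L_i^2$. The cases $n=2,3,4$ are then excluded one
by one, with the help of further properties of a \emph{harmonic} filtration.
We replace all of these steps by the chain
\[
\Bigl(\sum r_i\Bigr)\Bigl(\sum s_i\Bigr)\ \le\
\frac{\sum h_i-(n-2)}{\sum 1/h_i-(n-2)}\ \le\ g,
\]
proved on a Brill--Noether general surface for all $n\ge 2$ at once. The
right inequality comes from adding up lower bounds for the degrees $H.L_i$,
and the left one from adding up an elementary estimate on integers. Our
comparison is with \cite{Hab23} and \cite{Sha}, as we have not had access to
the details of the proof in \cite{Hab26}.

No result of those three papers is used. Apart from standard tools such as
Riemann--Roch and Serre duality, we quote only Saint-Donat's description of
linear systems without fixed components.

\subsection*{Outline}
Section~\ref{sec K3} bounds the degree of a moving divisor on a
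Brill--Noether general K3 surface. Section~\ref{sec LM} extracts a
decomposition of $H$ from a Lazarsfeld--Mukai bundle.
Section~\ref{sec numerics} proves the chain of inequalities above, and
Section~\ref{sec main} deduces Theorem~\ref{thm intro}, in the form of
Theorem~\ref{thm main}.

\section{Brill--Noether general K3 surfaces}\label{sec K3}

We work over $\CC$. Fix a smooth projective K3 surface $S$ and a smooth
irreducible curve $C\subset S$ of genus $g\ge2$, and put $H=\OO_S(C)$. Then
$H$ is nef, $H|_C=\omega_C$, $H^2=2g-2$, and $h^0(H)=g+1$. We apply Mukai's
definition to any such pair $(S,H)$, and write $\Pic(S)$ additively.

If $L$ is effective and nontrivial, then $h^2(L)=h^0(-L)=0$, so
Riemann--Roch gives
\begin{equation}\label{eq RR}
h^0(L)\ge\chi(L)=\tfrac12L^2+2.
\end{equation}

\begin{prop}[{\cite[Proposition~2.6]{SD}}]\label{prop SD}
Let $P$ be a nontrivial effective line bundle on $S$ such that $|P|$ has no
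fixed components. Then either $P^2>0$ and $h^1(P)=0$, or $P=k\Sigma$ for an
irreducible curve $\Sigma$ with $\Sigma^2=0$ and an integer $k\ge1$, in which
case $h^0(P)=k+1$.
\end{prop}

For a line bundle with $h^1=0$, the next lemma is a rearrangement of the
familiar condition $\rho\ge0$, cf.\ \cite[Lemma~2.8]{GLT}. The advantage of
stating it as a bound on the degree is that fixed components can only help.

\begin{lemma}\label{lemma degree}
Let $(S,H)$ be Brill--Noether general. Suppose that $h^0(L)\ge h\ge2$ and
that $H-L$ is effective and nontrivial. Then
\[
H.L\ \ge\ g-1+h-\frac gh .
\]
\end{lemma}

\begin{proof}
The right side increases with $h$, so we may take $h=h^0(L)$. By
Proposition~\ref{prop SD}, the moving part $P$ of $|L|$ can be written as
$kM$ with $M$ effective and nontrivial, where
\[
\chi(M)=p+1,\qquad h=kp+1,\qquad k,p\ge1.
\]
(Take $M=P$ if $P^2>0$, and $M=\Sigma$ otherwise.) As $L-M$ is effective,
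$H-M$ is effective and nontrivial. By \eqref{eq RR} and Brill--Noether
generality,
\begin{equation}\label{eq general}
(p+1)(g+p-H.M)=\chi(M)\,\chi(H-M)\le h^0(M)\,h^0(H-M)\le g.
\end{equation}
Thus $H.M\ge p\bigl(1+\frac g{p+1}\bigr)$. Since $H$ is nef and $p+1\le h$,
\[
H.L\ \ge\ k\,H.M\ \ge\ (h-1)\Bigl(1+\frac gh\Bigr)=g-1+h-\frac gh.\qedhere
\]
\end{proof}

\section{Lazarsfeld--Mukai bundles and simple factors}\label{sec LM}

For a coherent sheaf $F$ on $S$, put $s(F)=\chi(F)-\rk F$. The invariants
$\rk F$, $\det F$, and $s(F)$ make up the Mukai vector of $F$, and are
additive in short exact sequences. Riemann--Roch and Serre duality give
\[
2\rk(F)\,s(F)-(\det F)^2=\chi(F,F)=2\dim\Hom(F,F)-\dim\Ext^1(F,F),
\]
see \cite[Chapter~9]{Huy}. If $F$ is \emph{simple}, that is, if
$\Hom(F,F)=\CC$, the right side is at most $2$. This is Mukai's inequality
\begin{equation}\label{eq Mukai}
\chi(\det F)\ge\rk(F)\,s(F)+1.
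\end{equation}

We recall the construction of \cite[\S1]{Laz}. Let $A$ be a basepoint free
line bundle on $C$ with $h^1(A)>0$, and let $\iota\colon C\to S$ be the
inclusion. The kernel of the evaluation map
$H^0(A)\otimes\OO_S\to\iota_*A$ is locally free and has no nonzero global
sections. Its dual is the \emph{Lazarsfeld--Mukai bundle} $E=E_{C,A}$, and
dualizing gives
\[
0\longrightarrow H^0(A)^\vee\otimes\OO_S\longrightarrow E\longrightarrow
\iota_*(\omega_C\otimes A^\vee)\longrightarrow0.
\]
Consequently
\begin{equation}\label{eq LM}
\rk E=h^0(A),\qquad \det E=H,\qquad s(E)=h^1(A),\qquad H^0(E^\vee)=0.
\end{equation}
Since $H^1(\OO_S)=0$, the sections of $\omega_C\otimes A^\vee$ lift to $E$.
Hence $E$ is globally generated away from the base locus of
$\omega_C\otimes A^\vee$, which is finite because $h^1(A)>0$.

\begin{defn}
A nonzero torsion free sheaf $F$ on $S$ is \emph{dominated by $E$} if there
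is a morphism $E\to F$ that is surjective at the generic point of $S$.
\end{defn}

The first lemma is a standard general position argument.

\begin{lemma}\label{lemma sections}
If $F$ is dominated by $E$ and has rank $r$, then $h^0(\det F)\ge r+1$.
\end{lemma}

\begin{proof}
Let $G\subseteq F$ be the image of $E$. On the complement $U$ of a finite
set, $F$ and $G$ are locally free of rank $r$, and $V=H^0(S,G)$ generates
$G$. The $r\times(r+1)$ matrices of rank less than $r$ have codimension $2$.
So the pairs $(x,t)\in U\times V^{r+1}$ for which the tuple $t$ fails to span
the fiber of $G$ at $x$ form a set of dimension at most $\dim V^{r+1}$. A
general $t$ therefore generates $G$ at all but finitely many points, which we
remove from $U$. The kernel of the surjection
$t\colon\OO_U^{r+1}\to G|_U$ is $(\det G)^\vee|_U$, and we dualize to get
\[
0\longrightarrow G^\vee|_U\longrightarrow\OO_U^{r+1}\longrightarrow
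\det G|_U\longrightarrow0.
\]
Sections of a vector bundle on $S$ extend across finite sets, so
$H^0(U,G^\vee)\subseteq H^0(U,E^\vee)=0$ by \eqref{eq LM}. We obtain
injections
\[
\CC^{r+1}\hookrightarrow H^0(U,\det G)\hookrightarrow H^0(U,\det F)
=H^0(S,\det F).\qedhere
\]
\end{proof}

The next proposition iterates the splitting of \cite[Lemma~1.3]{Laz}. It
plays the role of the harmonic filtration of \cite{Sha}, but any choice of
endomorphisms will do.

\begin{prop}\label{prop decomposition}
Let $F$ be dominated by $E$. Then there are line bundles $L_1,\dots,L_n$ on
$S$, with $n\ge1$, and positive integers $r_i,s_i$ such that
\[
h^0(L_i)\ge r_is_i+1,\qquad \sum L_i=\det F,\qquad
\sum r_i=\rk F,\qquad \sum s_i\ge s(F).
\]
\end{prop}

\begin{proof}
We use induction on the rank. If $F$ is simple, take $n=1$, $L_1=\det F$,
$r_1=\rk F$, and $s_1=\max\{s(F),1\}$. Lemma~\ref{lemma sections} gives
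$h^0(L_1)\ge r_1+1$. In particular $L_1$ is effective and nontrivial, so
\eqref{eq RR} and \eqref{eq Mukai} give $h^0(L_1)\ge r_1s(F)+1$ as well.

Otherwise, let $\psi$ be a non-scalar endomorphism of $F$. The coefficients
of its characteristic polynomial are regular functions off a finite set,
hence constants. If $\lambda$ is a root, then $\varphi=\psi-\lambda$ is
nonzero and has determinant zero. As $F$ is torsion free,
$0<\rk\varphi(F)<\rk F$. Let $F'$ be the saturation of $\varphi(F)$ in $F$.
Then $F'$ and $F/F'$ are nonzero, torsion free, and of smaller rank than $F$.
Both are dominated by $E$, because $\varphi\colon F\to F'$ and $F\to F/F'$
are generically surjective. By additivity, the lists provided by induction
for $F'$ and $F/F'$ together form a list for $F$.
\end{proof}

\section{Numerical constraints on decompositions of the polarization}
\label{sec numerics}

We now come to the main step, which involves only line bundles.

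\begin{prop}\label{prop numerics}
Let $(S,H)$ be Brill--Noether general. Suppose that $H=L_1+\dots+L_n$, where
$h^0(L_i)\ge r_is_i+1$ for positive integers $r_i,s_i$. Put $a=\sum r_i$ and
$b=\sum s_i$. Then $ab\le g$.
\end{prop}

\begin{proof}
For $n=1$ this follows from $h^0(H)=g+1$, so let $n\ge2$. Put
\[
h_i=r_is_i+1,\qquad \sigma=\sum h_i-(n-2),\qquad
\theta=\sum\frac1{h_i}-(n-2).
\]
Each $H-L_i$ is effective and nontrivial, so Lemma~\ref{lemma degree} gives
\[
\frac g{h_i}\ \ge\ g-1-H.L_i+h_i .
\]
Summing over $i$ and using $\sum H.L_i=2g-2$, we find
$g\sum 1/h_i\ge(n-2)g+\sigma$, that is,
\begin{equation}\label{eq upper}
g\,\theta\ge\sigma.
\end{equation}

Next we prove the opposite inequality with $ab$ in place of $g$. Put
$r_i'=a-r_i$ and $s_i'=b-s_i$. Expanding both sides shows that
\begin{equation}\label{eq identity}
h_i\,(r_i's_i'+1)-ab=(r_is_i'-1)(r_i's_i-1).
\end{equation}
Since $r_i',s_i'\ge n-1$, the two factors on the right are at least
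$(n-2)r_i$ and $(n-2)s_i$, respectively. As $(n-2)^2\ge n-2$ and
$r_is_i\ge h_i/2\ge h_i/n$, their product is at least $(n-2)h_i/n$. Dividing
\eqref{eq identity} by $h_i$, we get
\[
\frac{ab}{h_i}\ \le\ r_i's_i'+1-\frac{n-2}n
\ =\ ab-as_i-br_i+h_i-\frac{n-2}n.
\]
Summing over $i$ and using $\sum(as_i+br_i)=2ab$, we find
$ab\sum 1/h_i\le(n-2)ab+\sigma$, that is,
\begin{equation}\label{eq lower}
ab\,\theta\le\sigma.
\end{equation}
Finally, $\sigma>0$, so $\theta>0$ by \eqref{eq upper}. Hence
\eqref{eq upper} and \eqref{eq lower} give $ab\le\sigma/\theta\le g$.
\end{proof}

\begin{remark}
For $n=2$ one has $\sigma/\theta=h_1h_2$, and the proposition follows
directly from \eqref{eq identity}. This is also the easy case in \cite{Sha},
and we claim no novelty for it.

Although the proof does not need a bound on $n$, it yields one. The
derivation of \eqref{eq upper} uses only $h^0(L_i)\ge h_i\ge2$, and
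$\theta>0$ forces $n\le3$. Thus the case $n=4$ considered in \cite{Sha} does
not occur. For $n=3$, the triple $(h_1,h_2,h_3)$ must be $(2,2,m)$,
$(2,3,3)$, $(2,3,4)$, or $(2,3,5)$ up to order, which accounts for the Dynkin
diagrams observed in the introduction of \cite{Sha}.
\end{remark}

\section{Brill--Noether special curves and K3 surfaces}\label{sec main}

\begin{theorem}\label{thm main}
Let $C$ be a smooth irreducible curve of genus $g\ge2$ on a smooth complex
projective K3 surface $S$, and let $H=\OO_S(C)$. The following are equivalent:
\begin{enumerate}
\item[\normalfont(a)] the curve $C$ is Brill--Noether special;
\item[\normalfont(b)] the pair $(S,H)$ is Brill--Noether special.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (b), and let $L\ne\OO_S,H$ satisfy $h^0(L)\,h^0(H-L)>g$. Both $L$ and
$H-L$ are effective and nontrivial, so $H^0(L-H)=H^0(-L)=0$. Restriction to
$C$ is therefore injective on $H^0(L)$ and on $H^0(H-L)$. For $A=L|_C$ we
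have $\omega_C\otimes A^\vee=(H-L)|_C$, so $h^0(A)\,h^1(A)>g$. This
proves~(a).

Assume (a), and let $A$ satisfy $h^0(A)\,h^1(A)>g$. Removing the base points
of $A$ preserves $h^0(A)$ and does not decrease $h^1(A)$, so we may take $A$
basepoint free. Apply Proposition~\ref{prop decomposition} to $F=E_{C,A}$. By
\eqref{eq LM}, we obtain $H=L_1+\dots+L_n$ and positive integers $r_i,s_i$
with $h^0(L_i)\ge r_is_i+1$ and
\[
\Bigl(\sum r_i\Bigr)\Bigl(\sum s_i\Bigr)\ \ge\ h^0(A)\,h^1(A)\ >\ g.
\]
By Proposition~\ref{prop numerics}, $(S,H)$ is not Brill--Noether general.
This proves~(b).
\end{proof}

\begin{remark}
The proof also locates a line bundle that makes $(S,H)$ special.
Brill--Noether generality enters only through \eqref{eq general}, once for
each $L_i$. So if $C$ is Brill--Noether special, the moving part of some
$|L_i|$ is a multiple of a class $M$ with $M^2=2p-2$ and $\rho(g,p,H.M)<0$.
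In the language of \cite{Hab23}, the lattice $\langle H,M\rangle$ is a
Brill--Noether special marking.
\end{remark}

\begin{thebibliography}{9}

\bibitem{GLT}
F.~Greer, Z.~Li, and Z.~Tian, \emph{Picard groups on moduli of K3 surfaces
with Mukai models}, Int. Math. Res. Not. IMRN (2015), no.~16, 7238--7257.

\bibitem{Hab23}
R.~Haburcak, \emph{Curves on Brill--Noether special K3 surfaces},
arXiv:2306.11664, 2023.

\bibitem{Hab26}
R.~Haburcak, \emph{Harmonically lifting linear series from curves to K3
surfaces}, arXiv:2610.40074, 2026.

\bibitem{Huy}
D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Studies in Advanced
Mathematics, vol.~158, Cambridge University Press, 2016.

\bibitem{JK}
T.~Johnsen and A.~L. Knutsen, \emph{K3 projective models in scrolls}, Lecture
Notes in Mathematics, vol.~1842, Springer, 2004.

\bibitem{Laz}
R.~Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J.
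Differential Geom. \textbf{23} (1986), 299--307.

\bibitem{Muk}
S.~Mukai, \emph{New developments in the theory of Fano threefolds: vector
bundle method and moduli problems}, Sugaku Expositions \textbf{15} (2002),
125--150.

\bibitem{SD}
B.~Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math.
\textbf{96} (1974), 602--639.

\bibitem{Sha}
I.~Shatova, \emph{Brill--Noether generality of curves and K3 surfaces},
arXiv:2601.14709, 2026.

\end{thebibliography}

\end{document}
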